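\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WW}{\mathcal W_k}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avgint}{\frac{1}{\omega_{n-1}}\int}
\title{Higher-Order Minkowski Inequalities without Star-Shapedness\\
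via Hessian Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove two sharp inequalities between consecutive curvature integrals of
domains of arbitrary topology in $\RR^n$, for all $n\ge3$ and
$1\le k\le n-2$. First, every $k$-convex domain satisfies the conjectured
Alexandrov--Fenchel inequality once the integral of $H_{k-1}$ is restricted
to a ball whose radius is less than $(n-k)/(n-k-1)$ times the volume radius.
Second, the unrestricted inequality holds for every domain obtained from a
strictly star-shaped, strictly $k$-convex domain by removing cavities that
fit in such balls. No curvature condition is needed here if $|H_k|$ replaces
$H_k$. In both cases only balls give equality. The proofs combine an
obstacle problem for the $(k+1)$-Hessian operator with a smooth expanding
flow in $\RR^{n+1}$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

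The higher-order Minkowski inequalities assert that the ball minimizes one
curvature integral when the preceding one is fixed. In this paper a
\emph{domain} is a nonempty bounded open subset of $\RR^n$ with smooth
boundary; it need not be connected. With $h$ the outward shape operator, put
\[
 H_j=\binom{n-1}{j}^{-1}\sigma_j(h),\qquad
 A_j(\Omega)=\avgint_{\partial\Omega}H_j,\qquad
 \omega_{n-1}=|\Sphere^{n-1}|.
\]
For convex $\Omega$, the Alexandrov--Fenchel inequalities give
\begin{equation}\label{eq:AF}
 A_{k-1}(\Omega)\le A_k(\Omega)^{\frac{n-k}{n-k-1}},\qquad 1\le k\le n-2 .
\end{equation}
It is conjectured that \eqref{eq:AF} holds whenever $\Omega$ is
\emph{$k$-convex}, meaning $H_1,\dots,H_k\ge0$. The question goes back to
Trudinger~\cite{Trudinger}, whose argument is incomplete for nonconvex
domains. Guan and Li~\cite{GuanLi} settled the star-shaped case using the
flows of Gerhardt and Urbas \cite{Gerhardt,Urbas}, and Wang and
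Yang~\cite{WangYang} gave a proof through gradient-weighted Hessian
potentials. Spiral-star-shaped domains and a class of axisymmetric domains
are treated in \cite{Li,ShengWang}.

For $(k+1)$-convex domains, Chang and Wang~\cite{ChangWang} obtained
\eqref{eq:AF} with a nonsharp constant, and sharp bounds for the volume are
proved in \cite{ChangWang2,Qiu}. When $k=1$, the weak inverse mean curvature
flow \cite{HI} and $p$-capacitary potentials \cite{AFM} give \eqref{eq:AF}
for outward minimizing domains. On other domains these methods control only
the area of the minimizing hull. Glaudo~\cite{Glaudo} studied nearly
spherical sets, with the positive part of $H_1$ in place of $H_1$.

The case $n=3$ was recently resolved in full
\cite{LiLiSurfaces,Sharp3,MeanWidth}. Li and Li~\cite{LiLiSpheres} also
proved the case $k=n-2$ when $\partial\Omega$ is diffeomorphic to a sphere.
In \cite{LiLiSurfaces}, an obstacle problem on $\Sphere^2$ splits the mean
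curvature measure into two parts. One part obeys a sharp inequality, and the
other is estimated by Minkowski's formula and the circumradius. We borrow
this splitting. The equation on the sphere is linear only in the top order
$k=n-2$, so a different construction is needed to carry it out for every $k$.

Fix
\[
 n\ge3,\qquad 1\le k\le n-2,\qquad m=n-k .
\]
Define the radii $\rho(\Omega)$ and $R_*(\Omega)$ by
\[
 \rho(\Omega)^{n-1}=\inf\{A_0(E):E\supset\Omega\text{ is a domain}\},
 \qquad R_*(\Omega)=\frac{m}{m-1}\,\rho(\Omega).
\]
By the isoperimetric inequality, $\rho(\Omega)$ is at least the radius of a
ball with the volume of $\Omega$. The first theorem applies to all domains
in the conjecture.

\begin{thmA}
Let $\Omega\subset\RR^n$ be a $k$-convex domain, and let $B$ be any closed
ball of radius less than $R_*(\Omega)$. Then
\[
 \avgint_{\partial\Omega\cap B}H_{k-1}\le A_k(\Omega)^{\frac{n-k}{n-k-1}} .
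\]
Equality holds exactly when $\Omega$ is a ball contained in $B$.
\end{thmA}

The second theorem uses the \emph{globally $k$-convex} domains of
Definition~\ref{def:global}. They include all strictly star-shaped domains
with strictly $k$-convex boundary. If $\Omega\subset G$, the connected
components of $\overline{G\setminus\Omega}$ are called the \emph{cavities}
of $\Omega$ in $G$.

\begin{thmB}
Let $G$ be globally $k$-convex and let $\Omega\subset G$ be any domain.
Suppose that each cavity of $\Omega$ in $G$ lies in an open ball of radius
$R_*(\Omega)$. Then
\begin{equation}\label{eq:B}
 A_{k-1}(\Omega)\le
 \left(\avgint_{\partial\Omega}|H_k|\right)^{\frac{n-k}{n-k-1}},
\end{equation}
with equality exactly when $\Omega$ is a ball. If
$\overline\Omega\subset B_{R_*(\Omega)}(0)$ and $\ip{x}{\nu}\ge0$ on
$\partial\Omega$, then \eqref{eq:B} holds with $H_k^+$ in place of $|H_k|$.
\end{thmB}

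The number and topology of the cavities are arbitrary, and different
cavities may lie in different balls. Taking $G=\Omega$ recovers the
consecutive inequality of \cite{GuanLi,WangYang} for strictly star-shaped,
strictly $k$-convex domains. Taking $G$ to be a ball shows that
\emph{\eqref{eq:AF} holds for every $k$-convex domain filling more than the
fraction $(1-\frac1{n-k})^n$ of a ball that contains it}. In particular it
holds whenever
\[
 B_1\subset\Omega\subset B_R,\qquad R<\frac{n-k}{n-k-1},
\]
so the ball is a local minimizer among all $k$-convex domains for Hausdorff
convergence of the boundaries and uniform enclosure of the interior. The
last assertion of Theorem~B gives the sharp inequality with $H_k^+$, in
every order, for radial graphs uniformly close to a sphere.

These results fall short of the full conjecture. We do not know how to
remove the ball from Theorem~A, or the size restriction from Theorem~B.
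Theorem~B shows that a counterexample must have a large cavity in every
globally $k$-convex domain containing it.

The proof has two parts. An obstacle problem for the $(k+1)$-Hessian
operator encloses $\Omega$ in a globally $k$-convex domain $E$ whose
curvature measure $H_k\,dS$ is dominated by $H_k^+\,dS$ on $\partial\Omega$,
up to a small error. We then prove \eqref{eq:AF} for $E$ by realizing $E$ as
a cross-section of a long star-shaped body in $\RR^{n+1}$, whose expanding
flow is smooth. The use of an extra dimension to avoid singularities comes
from \cite{HI,SaezSchnurer}. Newton's inequality in $\RR^{n+1}$ has the
wrong constant for a cross-section, and we correct it by a term that can be
integrated by parts.

Section~\ref{sec:notation} sets up notation. Section~\ref{sec:flow}
constructs the flow, and Section~\ref{sec:monotonicity} proves its
monotonicity. Section~\ref{sec:limit} constructs $E$.
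Section~\ref{sec:proof} proves Theorems~A and~B. The corrected Newton
inequality is proved in Appendix~\ref{app:newton}.

\section{Notation and geometric assumptions}\label{sec:notation}

For a symmetric matrix $A$, let $\sigma_j(A)$ be the unnormalized elementary
symmetric function, with $\sigma_0=1$ and $\sigma_{-1}=0$. The Newton
tensors are given by $T_{-1}=0$ and $T_j=\sigma_jI-AT_{j-1}$. Let
$\Gamma_j=\{\sigma_1,\dots,\sigma_j>0\}$.

We use the following standard facts \cite{CNS,Reilly}. The set $\Gamma_j$ is
an open convex cone, stable under adding positive semidefinite matrices, and
$\sigma_j=0$ on its boundary. On $\Gamma_j$ the tensor $T_{j-1}$ is positive
definite and $\sigma_j/\sigma_{j-1}$ is monotone. The restriction of a
matrix in $\Gamma_j$ to a hyperplane lies in $\Gamma_{j-1}$. In dimension
$q$,
\[
 \tr T_j=(q-j)\sigma_j,\qquad \tr(AT_{j-1})=j\sigma_j .
\]
Newton tensors of Euclidean Hessians and of shape operators of Euclidean
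hypersurfaces are divergence free. For a vector $\xi$ and a scalar $s$,
\begin{equation}\label{eq:rankone}
 \sigma_{j+1}(A+s\,\xi\otimes\xi)=\sigma_{j+1}(A)+s\,T_j(A)(\xi,\xi),\qquad
 T_j(A+s\,\xi\otimes\xi)\xi=T_j(A)\xi .
\end{equation}
If $h_v$ is the shape operator of a level set of $v$, oriented by $Dv$, then
\begin{equation}\label{eq:level}
 T_j(D^2v)(Dv,Dv)=|Dv|^{j+2}\sigma_j(h_v).
\end{equation}
We set $\sigma_k(h_v)=0$ where $Dv=0$.

For a Lipschitz vector field $X$ and a closed hypersurface
$\Sigma\subset\RR^n$, Minkowski's formula reads
\begin{equation}\label{eq:minkowski}
 \int_\Sigma H_k\ip{X}{\nu}=\int_\Sigma\TT(X),\qquad
 \TT(X)=\frac{\tr\bigl(T_{k-1}(h)\,D_\Sigma X\bigr)}{m\binom{n-1}{k-1}},
\end{equation}
where $D_\Sigma X$ is the tangential block of $DX$. Wherever $X=x-c$ we have
$\TT(X)=H_{k-1}$. Under a normal variation with speed $f$, in any dimension,
\begin{equation}\label{eq:variation}
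 \partial_t(\sigma_j\,dS)
 =\bigl[(j+1)f\sigma_{j+1}-\Div(T_{j-1}\nabla f)\bigr]dS .
\end{equation}

\begin{definition}\label{def:global}
Let $\WW$ be the set of $w\in C^\infty(\RR^n)$ such that
$D^2w\in\Gamma_{k+1}$ everywhere, $w\to\infty$ at infinity, and, for some
$x_0$, $\ip{x-x_0}{Dw}>0$ outside a compact set. A domain is \emph{globally
$k$-convex} if it equals $\{w<0\}$ for some $w\in\WW$ having $0$ as a
regular value.
\end{definition}

Such a domain is strictly $k$-convex, and it is globally $j$-convex for
$1\le j\le k$.

\begin{lemma}\label{lem:star}
A strictly star-shaped domain $G$ with $h\in\Gamma_k$ is globally $k$-convex.
\end{lemma}

\begin{proof}
Let $g$ be the gauge of $G$ about a star center at the origin. On
$\partial G$, \eqref{eq:rankone} and \eqref{eq:level} give
\[
 q^{-j}\sigma_j(D^2g^q)=\sigma_j(D^2g)+(q-1)|Dg|^{j+1}\sigma_{j-1}(h).
\]
For large $q$ this is positive for $1\le j\le k+1$. By homogeneity,
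$D^2g^q\in\Gamma_{k+1}$ away from the origin. Let $\theta$ be smooth, convex
and nondecreasing, constant near $0$, and equal to the identity on
$[\frac12,\infty)$. Let $\chi\in C_c^\infty(G)$ equal one near
$\{g^q\le\frac12\}$. Then $w=\theta(g^q)+\delta\chi|x|^2-1$ has the required
properties for small $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:defining}
Let $G=\{w<0\}$ be as in Definition~\ref{def:global}, let $\Omega\subset G$
be a domain, and let $N$ be an open neighborhood of
$\overline{G\setminus\Omega}$. There is a smooth function $d\ge w$, equal to
$w$ outside a compact subset of $N$, such that $\Omega=\{d<0\}$ and $0$ is a
regular value of $d$.
\end{lemma}

\begin{proof}
Let $d_\Omega\ge d_G$ be the signed distance functions, negative inside.
Away from $\overline{G\setminus\Omega}$ use $w$. Near a point of
$\overline{G\setminus\Omega}$ outside $\overline\Omega$ use a large
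constant, and near a point of $\partial\Omega\cap G$ use $d_\Omega$. Near a
point of $\partial\Omega\cap\partial G$ write $w=a\,d_G$ with $a>0$ smooth,
and use $a\,d_\Omega$. Each choice is at least $w$ and has the sign of
$d_\Omega$. On $\partial\Omega$ its gradient is a positive multiple of
$\nu$. These properties survive gluing by a partition of unity.
\end{proof}

\section{The extended flow and Newton identities}\label{sec:flow}

Points of $\RR^{n+1}$ are written $(x,z)$, with $x\in\RR^n$. On a
hypersurface $M\subset\RR^{n+1}$, let $\nu_z$ be the vertical component of
the outward normal and put $V=\nabla z$. Then
\[
 |V|^2=1-\nu_z^2,\qquad \nabla^2z=-\nu_zh,\qquad \nabla\nu_z=hV .
\]
In this section and the next, $\sigma_j$ and $T_j$ without argument refer to
the $n$-dimensional shape operator of $M$. If $h\in\Gamma_k$, then
$0\le T_j\le n\sigma_jI$ for $j\le k-1$.

\subsection{Weighted identities}

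\begin{lemma}\label{lem:identities}
Let $M$ be closed with $h\in\Gamma_k$, let $\zeta=\zeta(z)\ge0$ be smooth,
and let $1\le j\le k$. Then
\begin{align}
 j\int\zeta\sigma_j\nu_z&=\int\zeta'\,T_{j-1}(V,V),\label{eq:id1}\\
 \int\zeta\,T_{j-1}(hV,V)
  &=j\int\zeta\sigma_j\nu_z^2-\int\zeta'\nu_z\,T_{j-1}(V,V).\label{eq:id2}
\end{align}
If $|x|\le R$ on $M\cap\supp\zeta$, then
\begin{equation}\label{eq:id3}
 (n-j)\int\zeta\sigma_{j-1}\le jR\int\zeta\sigma_j
   +n\int|\zeta'|\,(R\sigma_{j-1}+\sigma_{j-2}).
\end{equation}
\end{lemma}

\begin{proof}
Integrating the divergences of $\zeta T_{j-1}V$ and $\zeta\nu_zT_{j-1}V$
gives \eqref{eq:id1} and \eqref{eq:id2}. For $Q=|x|^2/2$ we have
$\nabla^2Q=I-V\otimes V-\ip{(x,0)}{\nu}h$. The divergence of
$\zeta T_{j-1}\nabla Q$ therefore yields
\[
 \int\zeta\bigl[(n-j+1)\sigma_{j-1}-T_{j-1}(V,V)\bigr]
 =j\int\zeta\sigma_j\ip{(x,0)}{\nu}-\int\zeta'\,T_{j-1}(V,\nabla Q).
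\]
Now $T_{j-1}(V,V)=|V|^2\sigma_{j-1}-T_{j-2}(hV,V)$. By \eqref{eq:id2} with
index $j-1$,
\[
 \int\zeta\,T_{j-1}(V,V)\le\int\zeta\sigma_{j-1}+n\int|\zeta'|\sigma_{j-2}.
\]
For $j=1$ this is immediate. The two displays give \eqref{eq:id3}.
\end{proof}

We also need the following pointwise inequality, proved in
Appendix~\ref{app:newton}. The coefficient $\alpha$ is the constant in
Newton's inequality for $n-1$ variables, although $h$ has $n$ eigenvalues.

\begin{lemma}\label{lem:newton}
Put $\alpha=k(m-1)/m$ and $\beta=2n/(m(m+1))$. For every symmetric
$n\times n$ matrix $h$ and every vector $V$ with $|V|\le1$,
\[
 (k+1)\sigma_{k+1}\sigma_{k-1}\le
 \sigma_k\Bigl[\alpha\sigma_k+\beta\,T_{k-1}(hV,V)
       +\frac{\beta k}{n}(1-|V|^2)\sigma_k\Bigr].
\]
\end{lemma}

\subsection{The extended flow}\label{sec:extended}

Let $w\in\WW$ be a Morse function, and take $x_0=0$. Choose $\ell>0$ so
large that
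\[
 \ip{x}{Dw}+2(\ell-w)>0\qquad\text{on }\{w\le\ell\}.
\]
Choose $\rho_0$ with $\{w\le\ell\}\subset B_{\rho_0}$. For $0<\eps\le1$ set
\[
 U_0=\{(x,z):\Phi(x,z)<\ell\},\qquad \Phi=w(x)+\eps^2z^2,\qquad
 M_0=\partial U_0 .
\]
By the choice of $\ell$, $\ip{(x,z)}{D\Phi}>0$ on $M_0$, so $U_0$ is
strictly star-shaped. Since $D^2\Phi\in\Gamma_{k+1}$, we have $h\in\Gamma_k$
on $M_0$.

We use the theorem of Gerhardt and Urbas \cite{Gerhardt,Urbas} in the form
used in \cite{GuanLi}:

\medskip
\noindent\emph{Starting from a smooth closed strictly star-shaped
hypersurface with $h\in\Gamma_k$, the flow with outward normal speed a
positive multiple of $\sigma_{k-1}/\sigma_k$ exists smoothly for all
$t\ge0$. The hypersurfaces remain strictly star-shaped, with
$h\in\Gamma_k$.}
\medskip

\noindent Let $M_t=\partial U_t$ be the flow from $M_0$ with speed
\[
 f=\frac mk\,\frac{\sigma_{k-1}}{\sigma_k}.
\]
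On the cylinder $\{|x|=R\}$ this speed equals $R$. At a maximum point of
$|x|$ on $M_t$, the shape operator dominates that of the touching cylinder,
so $f\le|x|$ there. Hence
\begin{equation}\label{eq:outer}
 |x|\le\rho_0e^t\qquad\text{on }M_t .
\end{equation}
The next lemma is a form of the reflection principle of Chow and
Gulliver~\cite{ChowGulliver}.

\begin{lemma}\label{lem:reflection}
Let $(x,z)\in\overline U_t$. Then $(x,z')\in\overline U_t$ whenever
$|z'|\le z$, and $(x',z)\in\overline U_t$ whenever $|x'|\le|x|-2\rho_0$. In
particular $\nu_z\ge0$ on $M_t\cap\{z>0\}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a closed half-space and $\varsigma$ the reflection in
$\partial\Pi$. We claim that the inclusion
$\overline U_t\cap\Pi\subset\varsigma\overline U_t$ holds for all $t$ if it
holds at $t=0$.

Work on a bounded time interval. Suppose that
$\operatorname{dist}(p,\varsigma\overline U_t)$ reaches the value
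$\delta=\gamma e^{Ct}$ for the first time at some $p\in\overline U_t\cap\Pi$,
where $\gamma$ is small in terms of $C$ and the flow. Points of
$\overline U_t\cap\partial\Pi$ belong to $\varsigma\overline U_t$, so $p$ is
interior to $\Pi$. The distance function is smooth near $p$ with nonzero
gradient. Thus $p\in M_t$, and at $p$ the hypersurface $M_t$ touches from
inside the outer parallel hypersurface of $\varsigma M_t$ at distance
$\delta$. If $p'\in\varsigma M_t$ is the nearest point, then
\[
 h(p)\ge h(p')(I+\delta h(p'))^{-1}=h(p')+O(\delta).
\]
Monotonicity of $\sigma_k/\sigma_{k-1}$ gives $f(p)-f(p')\le C_0\delta$,
with $C_0$ independent of $C$. But $f(p)-f(p')$ is the time derivative of
the distance, which is at least $C\delta$ at a first contact. Taking
$C>C_0$ and letting $\gamma\downarrow0$ proves the claim.

The initial inclusion holds for $\Pi=\{z\ge a\}$ with $a\ge0$, which gives
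the first assertion. It also holds for $\Pi=\{\ip{x}{\theta}\ge a\}$ with
$|\theta|=1$ and $a\ge\rho_0$, since then $\overline U_0\cap\Pi$ is empty.
The bisector of $x$ and $x'$ bounds such a half-space, with
\[
 a=\frac{|x|^2-|x'|^2}{2|x-x'|}\ge\frac{|x|-|x'|}{2}\ge\rho_0 .
\]
This gives the second assertion.
\end{proof}

Fix $T>0$. Until the end of Section~\ref{sec:monotonicity}, constants may
depend on $T$, on $w$ and $\ell$, and on fixed cutoff functions, but not on
$\eps$.

\begin{lemma}\label{lem:bounds}
For $0\le t\le T$,
\[
 \int_{M_t}\sigma_j\le\frac C\eps\quad(0\le j\le k-1),\qquad
 \int_0^T\!\!\int_{M_t}f\sigma_j\le\frac C\eps\quad(0\le j\le k).
\]
\end{lemma}

\begin{proof}
The hypersurface $M_0$ is the image of the fixed hypersurface
$\widetilde M=\{w(x)+y^2=\ell\}$ under $z=y/\eps$. This map multiplies area
by at most $1/\eps$. Also $|h|\le|D^2\Phi|/|D\Phi|\le C/|Dw|$ on $M_0$. Hence
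\[
 \int_{M_0}\sigma_{k-1}\le\frac C\eps\int_{\widetilde M}|Dw|^{1-k}.
\]
The last integral is finite. Indeed, near a point where $Dw=0$ the
hypersurface $\widetilde M$ is a graph over $x$, the critical point is
nondegenerate, and $k-1<n$.

By \eqref{eq:variation},
$\int_{M_t}\sigma_{k-1}=e^{mt}\int_{M_0}\sigma_{k-1}$. The bounds for
smaller $j$ follow from \eqref{eq:id3} with $\zeta=1$ and \eqref{eq:outer}.
For $1\le j\le k$ we have $j\int f\sigma_j=\frac{d}{dt}\int\sigma_{j-1}$.
Finally $\int f=\frac d{dt}|U_t|$, and the divergence theorem for the field
$(x,0)$ gives $n|U_T|\le\rho_0e^T|M_T|$.
\end{proof}

\section{The monotonicity}\label{sec:monotonicity}

Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative with integral one. Put
$\zeta(z)=\chi(\eps z)$ and
\[
 I_j(t)=\frac{\eps}{\omega_{n-1}\binom{n-1}{j}}\int_{M_t}\zeta\sigma_j .
\]
On a cylinder $\partial E\times\RR$ this quantity equals $A_j(E)$.

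\subsection{Growth of the weighted integrals}

\begin{proposition}\label{prop:growth}
As $\eps\downarrow0$,
\[
 I_{k-1}(T)=e^{mT}I_{k-1}(0)+O(\eps),\qquad
 I_k(T)\le e^{(m-1)T}I_k(0)+O(\eps).
\]
\end{proposition}

\begin{proof}
On $M_t$ we have $\nabla^2\zeta=\zeta''V\otimes V-\zeta'\nu_zh$. Integrating
\eqref{eq:variation} by parts gives
\begin{equation}\label{eq:weighted}
 \frac d{dt}\int\zeta\sigma_j
 =(j+1)\int\zeta f\sigma_{j+1}
  +\int f\bigl[(j+1)\zeta'\nu_z\sigma_j-\zeta''T_{j-1}(V,V)\bigr].
\end{equation}
Since $|\zeta'|+|\zeta''|\le C\eps$, Lemma~\ref{lem:bounds} shows that for
$j\le k$ the last term is bounded in $L^1(0,T)$, uniformly in $\eps$. For
$j=k-1$ the first term on the right is $m\int\zeta\sigma_{k-1}$. This proves
the first assertion.

For $j=k$, apply Lemma~\ref{lem:newton} and then \eqref{eq:id2}. Since
$m\alpha/k=m-1$, we obtain
\[
 (k+1)\int\zeta f\sigma_{k+1}
 \le(m-1)\int\zeta\sigma_k+C\int\zeta\sigma_k\nu_z^2
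      +C\int|\zeta'|\sigma_{k-1}.
\]
By Lemma~\ref{lem:reflection}, $0\le\nu_z\le1$ on the support of $\zeta$.
Thus \eqref{eq:id1} gives
\[
 \int\zeta\sigma_k\nu_z^2\le\int\zeta\sigma_k\nu_z
 \le C\int|\zeta'|\sigma_{k-1},
\]
and the last integral is bounded by Lemma~\ref{lem:bounds}. Gronwall's
inequality applied to \eqref{eq:weighted} proves the second assertion.
\end{proof}

\subsection{The inequality for globally \texorpdfstring{$k$}{k}-convex domains}

\begin{theorem}\label{thm:global}
Every globally $k$-convex domain $E$ satisfies
\[
 A_k(E)^{\frac1{m-1}}\ge A_{k-1}(E)^{\frac1m}\ge A_0(E)^{\frac1{n-1}} .
\]
\end{theorem}

\begin{proof}
It suffices to prove the first inequality. The second follows by applying
it with $k-1,\dots,1$ in place of $k$.

Write $E=\{w<0\}$. Add to $w$ a small generic linear function, cut off
outside a large ball. This makes $w$ a Morse function in $\WW$ and changes
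$E$ arbitrarily little in the smooth topology. We may therefore use the flow
of Section~\ref{sec:extended}.

The cross-section of $U_0$ at height $y/\eps$ is $E_y=\{w<\ell-y^2\}$, and
$E_{\sqrt\ell}=E$. Fix $0<\eta<A_{k-1}(E)$. Choose a short compact interval
$J\subset(0,\infty)$ around $\sqrt\ell$ such that, for $y\in J$, the value
$\ell-y^2$ is regular and $|A_j(E_y)-A_j(E)|\le\eta$ for $j=k-1,k$. If
$\chi$ is supported in $J$, then
\begin{equation}\label{eq:initial}
 \lim_{\eps\downarrow0}I_j(0)=\int\chi(y)A_j(E_y)\,dy,\qquad j=k-1,k .
\end{equation}

\medskip
\noindent\emph{Choice of a height interval.}
Divide $J$ into $L\ge\rho_0e^T$ equal subintervals, and fix one cutoff
$\chi$ supported in each. For $y\in J$ let
\[
 R(y)=\max\{|x|:(x,y/\eps)\in\overline U_T\}.
\]
By Lemma~\ref{lem:reflection} and \eqref{eq:outer}, this function is
nonincreasing with values in $[0,\rho_0e^T]$. Its oscillation is therefore
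at most one on some subinterval. Along a sequence $\eps\downarrow0$ we may
take the same subinterval, and we use the corresponding $\chi$. Let $R_+$ be
the maximum of $R$ on this subinterval, and put
$R_-=\max(R_+-1-2\rho_0,0)$. After passing to a further subsequence, $R_+$
converges.

By Lemma~\ref{lem:reflection}, the cross-sections of $\overline U_T$ over
$\supp\zeta$ contain $B_{R_-}$. The coarea formula and the isoperimetric
inequality give $I_0(T)\ge R_-^{n-1}$. By \eqref{eq:id3} and
Lemma~\ref{lem:bounds},
\[
 I_{j-1}(T)\le R_+I_j(T)+O(\eps),\qquad 1\le j\le k .
\]

\medskip
\noindent\emph{Passage to the limit.}
Set
\[
 a=e^{(m-1)T}(A_k(E)+\eta),\qquad b=e^{mT}(A_{k-1}(E)-\eta).
\]
Let $\eps\downarrow0$, and keep the notation $R_\pm$ for the limits.
Proposition~\ref{prop:growth} and \eqref{eq:initial} give
\[
 b\le R_+a,\qquad R_-^{n-1}\le R_+^k\,a .
\]
The first inequality shows that $R_+\to\infty$ as $T\to\infty$, and hence
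$R_+/R_-\to1$. Since $m-1=n-1-k$, the two inequalities together give
\[
 b^{m-1}\le R_+^{m-1}a^{m-1}\le(R_+/R_-)^{n-1}a^m .
\]
The exponential factors cancel. Letting $T\to\infty$ and then
$\eta\downarrow0$ yields $A_{k-1}(E)^{m-1}\le A_k(E)^m$.
\end{proof}

\section{Hessian envelopes and the limit as
\texorpdfstring{$\Lambda\to\infty$}{Lambda tends to infinity}}\label{sec:limit}

Let $G=\{w<0\}$, $\Omega$, $N$ and $d$ be as in Lemma~\ref{lem:defining},
with $N$ bounded. Let $K\subset N$ be a compact set outside which $d=w$, and
write $\Omega_t=\{d<t\}$. No curvature condition is imposed on $\Omega$.

\begin{proposition}\label{prop:hull}
Let $F_1,\dots,F_q$ be nonnegative continuous functions on
$\RR^n\times\Sphere^{n-1}$, and let $\eps>0$. There are $t\in(0,\eps)$ and a
globally $k$-convex domain $E\supset\Omega$ such that $E$ agrees with
$\Omega_t$ outside a compact subset of $N$ and
\[
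 \int_{\partial E}F_i(x,\nu)H_k
 \le\int_{\partial\Omega_t}F_i(x,\nu)H_k^++\eps,\qquad 1\le i\le q .
\]
\end{proposition}

The domain $E$ will be a sublevel set of a smoothed envelope of
$e^{\Lambda d}$, for large $\Lambda$.

\subsection{The envelope}

Call a continuous function $\varphi$ \emph{admissible} if
$\tr(AD^2\varphi)\ge0$ in distributions for every positive definite $A$ in
the dual cone of $\Gamma_{k+1}$. These are the continuous $(k+1)$-convex
functions of \cite{TW}. A $C^2$ function is admissible exactly when its
Hessian lies in $\overline\Gamma_{k+1}$. Each defining condition is
subharmonicity for a constant-coefficient elliptic operator, and the
Laplacian is among these operators. Thus admissibility is local, and it is
preserved by maxima, averages, translations and locally uniform limits.

For $\Lambda\ge1$ put $\psi_0=e^{\Lambda w}$ and $\psi=e^{\Lambda d}$. Then
$D^2\psi_0\in\Gamma_{k+1}$. Define
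\[
 u=\sup\{\varphi:\varphi\text{ admissible},\ \psi_0\le\varphi\le\psi\}.
\]
Outside $K$ we have $u=\psi=\psi_0$. Fix a ball $B$, independent of
$\Lambda$, which contains $\overline N$, the set $\{w\le1\}$, and all
critical points of $w$. The regularity proof below is the translation
argument of Bedford and Taylor~\cite{BT}.

\begin{lemma}\label{lem:envelope}
The function $u$ is admissible and locally $C^{1,1}$. Moreover
$\sigma_{k+1}(D^2u)=0$ almost everywhere on $Z=\{u<\psi\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a competitor, let $|y|\le1$, and let $C$ bound the first
two derivatives of $\psi$ on the $1$-neighborhood of $B$. In $B$ we have
$\varphi(\cdot+y)-C|y|\le\psi$, and near $\partial B$ we have
$\varphi=\psi$. Replacing $\varphi$ in $B$ by
$\max\{\varphi,\varphi(\cdot+y)-C|y|\}$ thus gives another competitor. Hence
$u(x+y)-C|y|\le u(x)$ in $B$, and $u$ is locally Lipschitz. The competitors
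are closed under maxima, so Dini's theorem shows that $u$ is a uniform limit
of competitors. It is therefore admissible.

The same replacement, applied to
$\frac12(u(\cdot+y)+u(\cdot-y))-C|y|^2$, shows that $D^2u$ is bounded above
in $B$. Since $\Delta u\ge0$, the distributional Hessian is bounded, and
$u\in C^{1,1}_{\mathrm{loc}}$.

At almost every point, $u$ has a second-order Taylor polynomial $P$ with
$D^2P\in\overline\Gamma_{k+1}$. Suppose $D^2P\in\Gamma_{k+1}$ at such a
point $p\in Z$. For small $\gamma>0$ the polynomial
$P-\gamma|x-p|^2+\gamma r^2/2$ is admissible. For small $r$ it is less than
$\psi$ in $B_r(p)$, less than $u$ near $\partial B_r(p)$, and greater than
$u$ at $p$. Taking its maximum with $u$ in $B_r(p)$ contradicts the
definition of $u$. So $D^2u\in\partial\Gamma_{k+1}$ almost everywhere on $Z$.
\end{proof}

Choose a cutoff $0\le\vartheta\le1$ in $C_c^\infty(N)$, equal to one near
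$K$, and a standard mollifier $\eta_\delta$. Put
\[
 u_\delta=(1-\vartheta)u+\vartheta\,(u*\eta_\delta+\delta|x|^2),\qquad
 v=\Lambda^{-1}\log u,\qquad v_\delta=\Lambda^{-1}\log u_\delta .
\]
For small $\delta$ we have $D^2u_\delta\in\Gamma_{k+1}$ everywhere. Near $K$
this follows from admissibility, and elsewhere from $C^2$ convergence to
$\psi_0$. As $\delta\downarrow0$, the functions $v_\delta$ converge to $v$
in $C^1$, and their Hessians converge boundedly almost everywhere on $B$.
Also $v_\delta=d$ outside $\supp\vartheta$. The level sets of $v_\delta$ are
those of $u_\delta$, so $\sigma_k(h_{v_\delta})\ge0$, and
$\sigma_k(h_v)\ge0$ almost everywhere.

\subsection{Curvature away from the contact set}

\begin{lemma}\label{lem:noncontact}
There is a constant $C$, independent of $\Lambda$ and $\delta$, such that
\begin{equation}\label{eq:mass}
 \int_B\sigma_k(h_{v_\delta})\,dx\le C,\qquad\int_B\sigma_k(h_v)\,dx\le C .
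\end{equation}
Moreover,
\begin{equation}\label{eq:vanish}
 \lim_{\Lambda\to\infty}\int_Z\sigma_k(h_v)|Dv|\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ let $Y=(|Du_\delta|^2+s)^{-k/2}\,T_{k-1}(D^2u_\delta)Du_\delta$.
The Newton recurrence gives
\[
 \Div Y=k\,\frac{s\,\sigma_k(D^2u_\delta)
     +T_k(D^2u_\delta)(Du_\delta,Du_\delta)}{(|Du_\delta|^2+s)^{k/2+1}}\ge0 .
\]
As $s\downarrow0$, this tends to $k\sigma_k(h_{v_\delta})$ at noncritical
points, by \eqref{eq:level}. Near $\partial B$ we have
$u_\delta=e^{\Lambda w}$, so \eqref{eq:rankone} shows that $Y$ tends there
to $|Dw|^{-k}T_{k-1}(D^2w)Dw$. This field depends on neither $\Lambda$ nor
$\delta$. The divergence theorem and Fatou's lemma prove the first bound in
\eqref{eq:mass}. A second use of Fatou's lemma proves the other.

Since $\sigma_{k+1}$ of a Hessian is a divergence and $v=d$ near
$\partial B$,
\[
 \int_B\sigma_{k+1}(D^2v)\,dx=\int_B\sigma_{k+1}(D^2d)\,dx .
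\]
The integrands agree almost everywhere on the contact set $\{v=d\}$, so
their integrals over $Z\subset K$ are equal. We have
$D^2u=\Lambda u\,(D^2v+\Lambda\,Dv\otimes Dv)$. By
Lemma~\ref{lem:envelope}, \eqref{eq:rankone} and \eqref{eq:level},
\[
 \sigma_{k+1}(D^2v)+\Lambda|Dv|^{k+2}\sigma_k(h_v)=0
 \qquad\text{almost everywhere on }Z .
\]
Consequently
\[
 \int_Z|Dv|^{k+2}\sigma_k(h_v)\,dx
 \le\frac1\Lambda\int_K|\sigma_{k+1}(D^2d)|\,dx\le\frac C\Lambda .
\]
Split $Z$ according to whether $|Dv|\le\gamma$, and use \eqref{eq:mass} on
that part. The integral in \eqref{eq:vanish} is then at most
$C\gamma+C\gamma^{-k-1}\Lambda^{-1}$, for every $\gamma>0$.
\end{proof}

\subsection{Choice of a level}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Fix $0<2\tau<\min(\eps,1)$ such that $[0,2\tau]$ consists of regular values
of $d$. For $F=F_i$ define on $B$
\[
 g_\delta=F\Bigl(x,\frac{Dv_\delta}{|Dv_\delta|}\Bigr)
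          \binom{n-1}{k}^{-1}\sigma_k(h_{v_\delta})\,|Dv_\delta| ,
\]
with value zero at critical points. Define $g$ in the same way from $v$.

Keep $\Lambda$ fixed. On $\{|Dv|>\gamma\}$ we have $g_\delta\to g$ boundedly
almost everywhere. On the rest of $B$ both functions have integral at most
$C\gamma$ for small $\delta$, by \eqref{eq:mass}. Hence $g_\delta\to g$ in
$L^1(B)$.

Let $\Theta_{i,\delta}$ and $\Theta_i$ be the densities of the push-forwards
of $g_\delta\,dx$ under $v_\delta$ and of $g\,dx$ under $v$. By the coarea
formula,
\[
 \Theta_{i,\delta}(t)=\int_{\{v_\delta=t\}}F_i(x,\nu)H_k
 \qquad\text{for almost every }t\in(\tau,2\tau).
\]
We claim that $\Theta_{i,\delta}\to\Theta_i$ in $L^1$. Approximate $g$ in
$L^1$ by a continuous function $\tilde g$ with compact support in
$B\cap\{Dv\ne0\}$. Near this support, $v_\delta$ and $v$ can be used as
local coordinates, and $v_\delta\to v$ in $C^1$. So the densities of the
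push-forwards of $\tilde g\,dx$ converge uniformly. Push-forward does not
increase total variation, and the claim follows.

Almost everywhere on $\{v=d\}$, the first two derivatives of $v$ and $d$
agree. By the coarea formula for $d$, the contact set contributes at most
\[
 \Xi_i(t)=\int_{\partial\Omega_t}F_i(x,\nu)H_k^+
\]
to $\Theta_i(t)$, for almost every $t\in(\tau,2\tau)$. By
\eqref{eq:vanish}, the contribution of $Z$ tends to zero in $L^1$ as
$\Lambda\to\infty$. Choosing first $\Lambda$ large and then $\delta$ small,
we obtain
\[
 \sum_{i=1}^q\int_\tau^{2\tau}(\Theta_{i,\delta}-\Xi_i)^+\,dt<\eps\tau,
 \qquad v_\delta<d+\tau .
\]
By Sard's theorem there is a regular value $t\in(\tau,2\tau)$ of $v_\delta$
at which the required inequalities hold for $E=\{v_\delta<t\}$. This set
contains $\Omega$ and agrees with $\Omega_t$ outside $\supp\vartheta$. It is
globally $k$-convex because $u_\delta-e^{\Lambda t}\in\WW$.
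\end{proof}

\section{The boundary inequalities and rigidity}\label{sec:proof}

Both theorems follow from one comparison, with different choices of vector
field. Keep the notation of Section~\ref{sec:limit}, and write
$a^\pm=\max(\pm a,0)$.

\begin{lemma}\label{lem:comparison}
Let $0<R\le R_*(\Omega)$, and let $X$ be a Lipschitz vector field on $\RR^n$
with $|X|\le R$. Put
\[
 \MM=\avgint_{\partial\Omega}
      \Bigl(H_k^++\frac{\ip{X}{\nu}^-}{R}\,H_k^-\Bigr).
\]
There are positive numbers $t_l\to0$ and globally $k$-convex domains $E_l$,
agreeing with $\Omega_{t_l}$ outside compact subsets of $N$, such that
\begin{equation}\label{eq:comparison}
 A_{k-1}(E_l)+\avgint_{\partial\Omega_{t_l}}H_k\ip{X}{\nu}
  -\avgint_{\partial E_l}H_k\ip{X}{\nu}\le\MM^{\frac m{m-1}}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:hull} with $F_1=1$, $F_2=R-\ip{X(x)}{\nu}$ and
$\eps\to0$. The hypersurfaces $\partial\Omega_{t_l}$ converge smoothly to
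$\partial\Omega$. Put $a_l=A_k(E_l)$. Since $E_l\supset\Omega$,
Theorem~\ref{thm:global} and the inequality for $F_1$ give
\[
 \rho(\Omega)^{m-1}\le a_l\le\MM+o(1),\qquad
 A_{k-1}(E_l)\le a_l^{\frac m{m-1}} .
\]
After writing $H_k=H_k^+-H_k^-$ on $\partial\Omega_{t_l}$, the inequality
for $F_2$ gives
\[
 \avgint_{\partial\Omega_{t_l}}H_k\ip{X}{\nu}
 -\avgint_{\partial E_l}H_k\ip{X}{\nu}\le R(\MM-a_l)+o(1).
\]
The left side of \eqref{eq:comparison} is thus at most
$a_l^{m/(m-1)}-Ra_l+R\MM+o(1)$. For $a\ge\rho(\Omega)^{m-1}$, the function
$a^{m/(m-1)}-Ra$ has derivative at least $R_*(\Omega)-R\ge0$. We may
therefore replace $a_l$ by $\MM+o(1)$, which proves \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~B, inequality]
Each component of the compact set $\overline{G\setminus\Omega}$ is an
intersection of relatively open and closed subsets. So it has such a
neighborhood inside an open ball of radius $R_*(\Omega)$. By compactness,
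$\overline{G\setminus\Omega}$ is a finite disjoint union of compact sets
\begin{equation}\label{eq:pieces}
 K_i\subset B_R(c_i),\qquad R<R_*(\Omega).
\end{equation}
Choose cutoffs $0\le\chi_i\le1$ with disjoint supports in $B_R(c_i)$, each
equal to one on an open neighborhood $N_i$ of $K_i$. Put
\[
 N=\bigcup_iN_i,\qquad X=\sum_i\chi_i\,(x-c_i).
\]
Then $|X|\le R$, and $\TT(X)=H_{k-1}$ on any hypersurface in $N$. The
hypersurfaces $\partial E_l$ and $\partial\Omega_{t_l}$ coincide outside a
compact subset of $N$. By \eqref{eq:minkowski},
\[
 \avgint_{\partial\Omega_{t_l}}H_k\ip{X}{\nu}
 -\avgint_{\partial E_l}H_k\ip{X}{\nu}
 =A_{k-1}(\Omega_{t_l})-A_{k-1}(E_l).
\]
Thus \eqref{eq:comparison} gives $A_{k-1}(\Omega)\le\MM^{m/(m-1)}$. Since
$\MM\le\avgint_{\partial\Omega}|H_k|$, this proves \eqref{eq:B}.

For the last assertion, take $G$ to be a ball about the origin, of radius
less than $R_*(\Omega)$, that contains $\overline\Omega$. Use a single
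piece, with $c_1=0$. Then $\ip{X}{\nu}=\ip{x}{\nu}\ge0$ on $\partial\Omega$,
so $\MM=\avgint_{\partial\Omega}H_k^+$.
\end{proof}

\begin{proof}[Proof of Theorem~B, equality]
Balls give equality, since $A_j(B_r)=r^{n-1-j}$. For the converse we use a
first-variation argument, as in \cite{WangYang}. Suppose that
\[
 A_{k-1}(\Omega)=r^m,\qquad\avgint_{\partial\Omega}|H_k|=r^{m-1}.
\]
The hypotheses persist when $G$ and $\Omega$ are both moved by a compactly
supported diffeomorphism $C^2$-close to the identity. Indeed, $\WW$ is
stable under such changes, $\rho(\Omega)$ varies continuously, and the
inequality in \eqref{eq:pieces} is strict.

Let $S$ be the relatively open subset of $\partial\Omega$ where
$h\in\Gamma_k$. It contains any point farthest from the origin. Under normal
variations with speed $f\in C_c^\infty(S)$, both sides of \eqref{eq:B} are
differentiable, and their difference has a minimum at $\Omega$. Formula
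\eqref{eq:variation} gives
\[
 m\int_S(rH_{k+1}-H_k)f=0 .
\]
Hence $H_{k+1}=H_k/r$ on $S$, and so $h\in\Gamma_{k+1}$ there. Newton's
inequalities give $H_j/H_{j-1}\ge1/r$ for $1\le j\le k+1$. Thus
$H_j\ge r^{-j}$ on $S$ for these $j$, which shows that $S$ is closed.

Let $\Sigma$ be a component of $\partial\Omega$ contained in $S$.
Minkowski's formulas of orders $k+1$ and $k$ give
\[
 \int_\Sigma H_k=\int_\Sigma H_{k+1}\ip{x}{\nu}
 =\frac1r\int_\Sigma H_k\ip{x}{\nu}=\frac1r\int_\Sigma H_{k-1}.
\]
Since $H_k\ge H_{k-1}/r$, equality holds at every point of $\Sigma$. This is
the equality case $H_k^2=H_{k-1}H_{k+1}>0$ of Newton's inequality. So
$h=r^{-1}I$, and $\Sigma$ is a sphere of radius $r$. It accounts for the
whole integral of $|H_k|$. Every closed hypersurface has a point where
$H_k\ne0$, so there is no other boundary component, and $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~A]
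Let $B=\overline B_R(0)$ with $R<R_*(\Omega)$. Take $G$ to be any ball
containing $\overline\Omega$, and let $X$ be the nearest-point projection
onto $B$:
\[
 X(x)=x\,\min\{1,R/|x|\}.
\]
On a hypersurface, $D_\Sigma X$ is symmetric with $0\le D_\Sigma X\le I$
almost everywhere, and it equals $I$ almost everywhere in $B$. On a
$k$-convex boundary $T_{k-1}(h)\ge0$. Hence, almost everywhere on
$\partial\Omega$ and on $\partial E_l$,
\[
 H_{k-1}\mathbf 1_B\le\TT(X)\le H_{k-1}.
\]
By \eqref{eq:minkowski} and the upper bound,
$\avgint_{\partial E_l}H_k\ip{X}{\nu}\le A_{k-1}(E_l)$. Also
$\MM=A_k(\Omega)$. Letting $l\to\infty$ in \eqref{eq:comparison} and using
the lower bound gives
\[
 \avgint_{\partial\Omega\cap B}H_{k-1}
 \le\avgint_{\partial\Omega}\TT(X)
 =\avgint_{\partial\Omega}H_k\ip{X}{\nu}
 \le A_k(\Omega)^{\frac m{m-1}} .
\]

Suppose that $\partial\Omega\not\subset B$. Near a point of
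$\partial\Omega$ farthest from the origin, both $T_{k-1}(h)$ and
$D_\Sigma X$ are positive definite. The first inequality above is then
strict. So equality in Theorem~A forces $\overline\Omega\subset B$. In that
case Theorem~B applies, with $G$ a slightly larger ball, and shows that
$\Omega$ is a ball. Conversely, every ball contained in $B$ gives equality.
\end{proof}

\appendix
\section{A Newton inequality with a distinguished direction}\label{app:newton}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Let $\kappa\in\RR^n$ be the eigenvalues of $h$. Write $\kappa|i$ for the
list with $\kappa_i$ removed. We show that, for each $i$,
\begin{equation}\label{eq:eigen}
 (k+1)\sigma_{k+1}\sigma_{k-1}
 \le\sigma_k\bigl[\alpha\sigma_k+\beta\kappa_i\,\sigma_{k-1}(\kappa|i)\bigr].
\end{equation}
The numbers $\kappa_i\sigma_{k-1}(\kappa|i)$ are the eigenvalues of
$hT_{k-1}$, and their sum is $k\sigma_k$. Averaging \eqref{eq:eigen} in an
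eigenbasis, with weights $V_i^2+(1-|V|^2)/n$, therefore gives the lemma.

Fix $i$ and put $s=\kappa_i$. Let $a,b,c,d$ be the normalized functions
$\binom{n-1}{j}^{-1}\sigma_j(\kappa|i)$ for $j=k-2,k-1,k,k+1$, with $a=0$
when $k=1$. Put $y=(k-1)s/(m+1)$. After division by $\binom{n-1}{k-1}$, the
quantities $\sigma_{k-1}$, $\sigma_k$ and $(k+1)\sigma_{k+1}$ become
\[
 b+ya,\qquad\frac mkc+sb,\qquad\frac{m(m-1)}kd+\frac{(k+1)m}ksc .
\]
The right side of \eqref{eq:eigen} minus the left side, divided by
$\binom{n-1}{k-1}^2$, is thus
\[
 \Bigl(\frac mkc+sb\Bigr)\bigl((m-1)c+(\alpha+\beta)sb\bigr)
 -(b+ya)\Bigl(\frac{m(m-1)}kd+\frac{(k+1)m}ksc\Bigr).
\]
Expanding and using $n=m+k$, we find that this equals
\begin{equation}\label{eq:squares}
 \frac{m(m-1)}k\,\mathcal Q
 +\frac{2nm(k-1)}{k(m+1)^2}\,(b^2-ac)s^2+\frac{n^2}{km(m+1)}\,b^2s^2,
\end{equation}
where
\[
 \mathcal Q=(c^2-bd)+(bc-ad)y+(b^2-ac)y^2 .
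\]

If $k=1$, the middle term of \eqref{eq:squares} vanishes, and
$\mathcal Q=c^2-bd\ge0$ by Newton's inequality. Suppose $k\ge2$. Then
$b^2\ge ac$, again by Newton's inequality. Differentiate the binary form
$\prod_{j\ne i}(\xi+\kappa_j\eta)$ a total of $k-2$ times in $\eta$ and
$m-2$ times in $\xi$. By Rolle's theorem, the polynomial
\[
 P(\xi)=a\xi^3+3b\xi^2+3c\xi+d
\]
is either constant or has only real roots $r_j$, at most three in number.
In the latter case, away from the roots,
\[
 \Bigl(\frac{P'}P\Bigr)^2-\frac{P''}P=\sum_j\frac1{(\xi-r_j)^2}
 \ge\frac13\Bigl(\frac{P'}P\Bigr)^2 .
\]
So $2P'^2\ge3PP''$ everywhere, in both cases. Direct expansion gives
$18\,\mathcal Q=2P'(y)^2-3P(y)P''(y)$. Every term of \eqref{eq:squares} is
therefore nonnegative, which proves \eqref{eq:eigen}.
\end{proof}

\end{document}
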